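\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\XX{{\mathscr X}}
\def\FF{{\mathscr F}}
\def\VV{{\mathscr V}}
\def\EE{{\mathscr S}}
\def\DD{{\mathscr D}}
\def\Af{{\mathfrak A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\codim}{codim}

\title[Classification of Fano $G$-varieties]
{On the classification of Fano $G$-varieties\\ of arbitrary complexity}
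\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group. We classify the log terminal Fano
$G$-varieties in any equivariant birational class by sets of invariant
valuations in convex position, with no restriction on the complexity or on the
orbits. We determine the classes that contain a Fano variety. In particular,
every homogeneous space of complexity one has an equivariant Fano
compactification, and this fails in complexity two. We also prove a smoothness
criterion valid for all normal $G$-varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The ground field $k$ is algebraically closed of characteristic $0$, and $G$ is a
connected reductive group with a Borel subgroup $B$. A \emph{Fano variety} is a
projective klt variety with ample anticanonical divisor.

\medskip
{\bf Goal.} In \cite{Lan16}, Langlois describes the normal $G$-varieties with
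spherical orbits and computes their canonical class, with a view to classifying
the Fano varieties among them. We carry out this classification without the
assumption on the orbits. As in \cite{Lan16}, there are two problems.
\begin{itemize}
\item[(1)] Which equivariant birational classes contain a Fano $G$-variety?
\item[(2)] What are the Fano $G$-varieties in a given class?
\end{itemize}

\medskip
{\bf Context.} The \emph{complexity} of a $G$-variety $\XX$ is the transcendence
degree $c$ of the field $K=k(\XX)^{B}$. In complexity zero the picture is
complete. Toric Fano varieties correspond to Fano polytopes. This was extended
to horospherical varieties by Pasquier \cite{Pas08} and to spherical varieties
by Gagliardi and Hofscheier \cite{GH15}; see also \cite{AB04}.

In positive complexity, most results concern torus actions. In complexity one
there are the Fano divisorial polytopes of \cite{IS17} and the anticanonical
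complex of \cite{BHHN16}. Hische and Wrobel \cite{HW18} extended the latter to
certain torus actions of higher complexity. The relation between log terminality
and Platonic triples is studied in \cite{ABHW18}. Vezier
\cite[Theorem 3.4.3]{Vez20} showed that the Cox ring of an almost homogeneous
variety of complexity one without nonconstant units is log terminal exactly when
its ring of covariants is Platonic. We will see that the multiplicities coming
from the open orbit always satisfy the Platonic inequality.

To single out the Fano manifolds one needs a smoothness criterion. For spherical
varieties, a criterion which does not rely on tables was recently obtained in
\cite{GHP26}. In complexity one, criteria are known for torus actions
\cite{LS13} and for horospherical actions \cite{LT16}.

\medskip
{\bf Main results.} Fix a $G$-variety $\XX$. A \emph{$G$-model} of $\XX$ is a
normal $G$-variety with an equivariant birational map to $\XX$. Let $\VV$ be the
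set of $G$-invariant divisorial valuations of $k(\XX)$ with value group $\ZZ$.
Let $\FF$ be the set of \emph{colors}, that is, of $B$-stable prime divisors
which are not $G$-stable. We identify prime divisors with their valuations. For
a $G$-model $X$, let $\VV(X)\subseteq\VV$ be its set of $G$-stable prime
divisors.

A nonzero rational $N$-anticanonical tensor $\tau$ of the field $K$ has a log
discrepancy function $a_\tau$ (see Section \ref{s-logdisc}). Let $\Af$ be the
set of all functions
\begin{equation}\label{e-phi}
\varphi(v)=a_\tau(v|_K)-\tfrac1N\,v(f),
\end{equation}
where $N\geq1$, $\tau$ is as above and $f\in k(\XX)$ is a $B$-eigenfunction.
This set plays the role of the space of rational characters in toric geometry.
Proposition \ref{p-can} attaches an integer $m_v\geq1$ to every
$v\in\VV\sqcup\FF$, and $m_v=1$ for $v\in\VV$. For $\EE\subseteq\VV$ we put
$$\EE^{+}=\EE\sqcup\FF,\qquad
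Q(\EE)=\{\varphi\in\Af\mid\varphi(v)\leq m_v\text{ for all }v\in\EE^{+}\}.$$
We call $\EE$ a \emph{Fano set} if it differs by finitely many elements from
$\VV(X)$ for one, hence every, $G$-model $X$, and if the following conditions
hold.
\begin{itemize}
\item[(F1)] There is a log Fano pair $(Y,\Delta)$ with $k(Y)=K$ whose log
discrepancy satisfies $A_{Y,\Delta}(v|_K)\leq1$ for all $v\in\EE^{+}$.
\item[(F2)] Every $B$-eigenfunction $f$ with $v(f)\geq0$ for all $v\in\EE^{+}$
is constant.
\item[(F3)] For every $v\in\EE$ we have $Q(\EE\setminus\{v\})\neq Q(\EE)$.
\end{itemize}
In the toric case (F1) is empty, (F2) says that the origin is interior to the
convex hull of $\EE$, and (F3) says that each element of $\EE$ is a vertex. Our
first result solves Problem (2).

\begin{thmA}
The map $X\mapsto\VV(X)$ is a bijection from the set of Fano $G$-models of $\XX$
onto the set of Fano sets. If $X$ corresponds to $\EE$ and $v\in\VV$, then
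$$A_X(v)=\max_{\varphi\in Q(\EE)}\varphi(v),$$
and a divisor $u\in\EE^{+}$ contains the center of $v$ if and only if
$\varphi(u)=m_u$ for every $\varphi$ attaining this maximum. The variety $X$ is
canonical if and only if the maximum is $\geq1$ for all $v\in\VV$. It is
terminal if and only if the maximum is $>1$ for all $v\in\VV\setminus\EE$.
\end{thmA}

Like Luna--Vust theory \cite{LV83}, this classification takes the valuations and
the colors of $\XX$ as given. Its only non-convex ingredient is (F1), a
condition in dimension $c$. Such a condition is unavoidable, since $G$ may act
trivially. For $c=1$ it is a single numerical inequality
(Example \ref{ex-one}). The next result solves Problem (1).

\begin{thmB}
A $G$-variety $\XX$ has a Fano $G$-model if and only if there is a log Fano pair
$(Y,\Delta)$ with $k(Y)=K$ such that $A_{Y,\Delta}(v|_K)\leq1$ for every color
$v$. Moreover:
\begin{itemize}
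\item[(i)] A $G$-variety with spherical orbits has a Fano $G$-model if and only
if its rational quotient is birational to a variety of Fano type.
\item[(ii)] A $G$-variety of complexity at most one has a Fano $G$-model if and
only if it is rational. In particular, every homogeneous space of complexity at
most one has an equivariant Fano compactification.
\item[(iii)] There is a homogeneous space of complexity two with no equivariant
Fano compactification.
\end{itemize}
\end{thmB}

For (ii), we attach finite subgroups of ${\rm PGL}_2$ to simple roots and show
that the Cartan matrix bounds the differences between their ramification data.
The Platonic inequality then follows because the Cartan matrix is of finite
type.

Our last result holds for any $G$-model $X$. Let $Z\subsetneq X$ be a $G$-stable
irreducible closed subvariety. Let $\DD_Z$ be the set of $B$-stable prime
divisors containing $Z$, and $\VV_Z$ the set of $v\in\VV$ whose center contains
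$Z$. For $v\in\VV_Z$, let $v(Z)$ be the minimum of $v(f)$ over the
$B$-eigenfunctions $f$ whose orders along the elements of $\DD_Z$ are
nonnegative and not all zero.

\begin{thmC}
The variety $X$ is smooth at the generic point of $Z$ if and only if there is
$\varphi\in\Af$ such that
$$\varphi(u)=m_u\ \text{ for all }u\in\DD_Z\quad\text{and}\quad
\varphi(v)>(\codim Z-1)\,v(Z)\ \text{ for all }v\in\VV_Z.$$
\end{thmC}

Theorem A computes the sets $\DD_Z$ of a Fano model, so Theorems A and C
together characterize the smooth Fano $G$-varieties.

\medskip
{\bf Content of the article.} Section \ref{s-prel} collects the known results
that we use. The canonical class is computed in Section \ref{s-can}. Theorems A,
B and C are proved in Sections \ref{s-class}, \ref{s-bir} and \ref{s-smooth},
respectively.

\medskip
{\bf Notation.} After passing to a finite cover we assume ${\rm Pic}(G)=0$, so
that line bundles on normal $G$-varieties are linearizable. We write $B=TU$,
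with $T$ a maximal torus and $U$ unipotent, and $e_\beta$ for the root vectors.
The lattice of weights of $B$-eigenfunctions in $k(\XX)$ is $M$, and
$n=\dim\XX$. By a \emph{valuation} we mean a valuation $\ord_D$, where $D$ is a
prime divisor on a normal model. We follow \cite{Tim11} for group actions and
\cite{KM98} for singularities of pairs.

\section{Preliminaries}\label{s-prel}

\subsection{Valuations and colors}
Two $G$-models share a $G$-stable dense open subset. Hence they have the same
prime divisors, apart from finitely many $G$-stable ones. The following facts
are due to Luna--Vust and Knop \cite{LV83,Kno93b}; see
\cite[\S\S19--21, Appendix B]{Tim11}.
\begin{itemize}
\item[(V1)] The restriction to $K$ of a valuation of $k(\XX)$ is either trivial
or a positive integer multiple of a valuation of $K$. In the first case the
valuation is called \emph{central}.
\item[(V2)] Every $v\in\VV$ is a $G$-stable divisor on some $G$-model. By
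equivariant completion and resolution, any finite subset of $\VV$ appears on a
smooth projective $G$-model dominating a given projective one.
\item[(V3)] (\cite[Lemma 19.12]{Tim11}) Let $v\in\VV$ and let $f\neq0$ be a
rational function all of whose poles are $B$-stable. There is a
$B$-eigenfunction $\tilde f$ with $v(\tilde f)=v(f)$ and
$u(\tilde f)\geq u(f)$ for all $u\in\VV\sqcup\FF$. In particular, $v$ is
determined by its restriction to the $B$-eigenfunctions and takes all its values
on them.
\item[(V4)] The nonnegative rational multiples of the central elements of $\VV$
form a full-dimensional polyhedral cone $\mathcal Z\subseteq\Hom(M,\QQ)$, which
contains the image of the antidominant chamber. For a valuation $w$ of $K$, the
multiples of elements of $\VV$ with restriction in $\QQ_{\geq0}w$ form a
full-dimensional polyhedral cone in $\Hom(M,\QQ)\times\QQ_{\geq0}$, whose part
at height $0$ is $\mathcal Z$.
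\end{itemize}
The slice at height $1$ of the last cone is nonempty and stable under
translation by $\mathcal Z$, so it contains a lattice point. Thus \emph{every
valuation of $K$ is the restriction of an element of $\VV$}.

By Rosenlicht's theorem and generic smoothness, a dense $B$-stable open subset
of $\XX$ has a smooth geometric quotient by $B$. This gives one more fact.
\begin{itemize}
\item[(V5)] Let $X$ be a $G$-model and $Y$ a normal model of $K$. All but
finitely many $B$-stable prime divisors of $X$ restrict to $\ord_E$ for a prime
divisor $E\subseteq Y$, and all but finitely many $E$ arise in this way.
\end{itemize}

We also need the local structure theorem in the following form
(\cite[\S2]{Kno94}, \cite[\S4.2]{Tim11}). On a smooth projective $G$-model there
is a $B$-eigensection $s$ of a $G$-linearized line bundle, of weight $\lambda$
say, with this property. If $P=P_u\rtimes L\supseteq B$ is the parabolic
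subgroup whose Levi roots are those orthogonal to $\lambda$, then
$\{s\neq0\}\simeq P_u\times X_L$ for an $L$-stable subvariety $X_L$ on which
$[L,L]$ acts trivially. It follows that general $U$-orbits are $P_u$-orbits,
that $M$ is orthogonal to the coroots of $L$, and that
$n=\dim P_u+{\rm rk}\,M+c$.

\subsection{Log discrepancies}\label{s-logdisc}
For a function field $F$, let $\omega_F$ be the top exterior power of
$\Omega_{F/k}$. A nonzero tensor $\sigma\in\omega_F^{-N}$, with $N\geq1$,
defines on each normal model $X$ of $F$ a divisor
$\Delta_\sigma=\frac1N\dv(\sigma)\sim_\QQ-K_X$. The log discrepancy of the pair
$(X,\Delta_\sigma)$ does not depend on $X$. It is
$$a_\sigma(\ord_D)=1-\tfrac1N\ord_D(\sigma),$$
where the order is computed on a model containing $D$. We extend log
discrepancies homogeneously to nonnegative multiples of valuations, so that they
vanish on the trivial valuation.

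A \emph{log Fano pair} is a projective klt pair $(Y,\Delta)$, with $\Delta$ an
effective $\QQ$-divisor, such that $-(K_Y+\Delta)$ is ample. Then $Y$ is said to
be \emph{of Fano type}. Let $X$ be projective and $\QQ$-factorial. We use the
following consequences of \cite{BCHM10}; see also \cite[\S2]{PS09}.
\begin{itemize}
\item[(M1)] If $(X,\Gamma)$ is klt, $\Gamma$ is big and $K_X+\Gamma$ is
pseudo-effective, then a $(K_X+\Gamma)$-minimal model program with scaling ends
with a model on which the log canonical divisor is semiample.
\item[(M2)] If $(X,\Gamma)$ is klt, $\Gamma$ is big and $K_X+\Gamma\sim_\QQ0$,
then $X$ is of Fano type.
\item[(M3)] If $X$ is of Fano type, then $\Cl(X)$ and the Cox ring of $X$ are
finitely generated, and $\bar X=\Proj\bigoplus_NH^0(X,-NK_X)$ is a Fano variety.
The map $X\dashrightarrow\bar X$ is birational, extracts no divisor, and
identifies the sections of $-NK$ for sufficiently divisible $N$.
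\end{itemize}
The action of a connected group persists along every step of a minimal model
program.

\section{Canonical class}\label{s-can}
The next result extends the canonical class formulas of \cite{Bri97} and
\cite[\S5]{Lan16} to all $G$-varieties. The polyvector field $\xi$ is the one
used by Brion in the spherical case. The functions $u_\beta$ come from Knop's
proof of the local structure theorem \cite{Kno94}.

Choose $B$-eigenfunctions $\chi_1,\dots,\chi_r$ whose weights form a basis of
$M$, and elements $h_1,\dots,h_r\in{\rm Lie}\,T$ dual to this basis. Viewing
elements of ${\rm Lie}\,G$ as vector fields on $\XX$, put
$$\xi=\bigwedge_{\beta}e_\beta\wedge h_1\wedge\dots\wedge h_r,\qquad
\kappa=\sum_\beta\beta,$$
where $\beta$ runs over the roots of $P_u$. These $d=n-c$ vector fields
annihilate $K$. Hence for $\tau\in\omega_K^{-1}$ the product
$\xi\wedge\tau\in\omega_{k(\XX)}^{-1}$ is well defined. Taking powers, we get
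$\xi^N\wedge\tau\in\omega_{k(\XX)}^{-N}$ for $\tau\in\omega_K^{-N}$.

\begin{proposition}\label{p-can}
The field $\xi$ is nonzero and is a $B$-eigenvector of weight $\kappa$. The
$B$-eigenvectors in $\omega_{k(\XX)}^{-N}$ are the tensors
$\sigma=f\,\xi^N\wedge\tau$, where $f$ is a $B$-eigenfunction and
$0\neq\tau\in\omega_K^{-N}$. There are integers $m_v\geq1$, equal to $1$ for
$v\in\VV$, such that
\begin{equation}\label{e-can}
\tfrac1N\ord_v(\sigma)=m_v-\varphi_\sigma(v)\qquad
\text{for all }v\in\VV\sqcup\FF,
\end{equation}
where $\varphi_\sigma\in\Af$ is given by \eqref{e-phi}. In particular,
$a_\sigma=\varphi_\sigma$ on $\VV$.
\end{proposition}

\begin{proof}
For each root $\beta$ of $P_u$ put $u_\beta=(e_{-\beta}s)/s$. If $\gamma$ is a
root of $P_u$, then $e_\gamma u_\beta=([e_\gamma,e_{-\beta}]s)/s$. This is a
nonzero constant for $\gamma=\beta$. It is zero if $\gamma\neq\beta$ and the
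height of $\gamma$ is at least that of $\beta$. Moreover $e_\gamma\chi_i=0$ and
$h_j\chi_i=\delta_{ij}\chi_i$. Therefore
\begin{equation}\label{e-pair}
\Big\langle\xi,\ \bigwedge_\beta du_\beta\wedge
\frac{d\chi_1}{\chi_1}\wedge\dots\wedge\frac{d\chi_r}{\chi_r}\Big\rangle
\in k^{\star},
\end{equation}
and $\xi\neq0$. The torus $T$ acts on $\xi$ with weight $\kappa$. The group $U$
fixes $\bigwedge e_\beta$ and changes each $h_i$ by an element of
${\rm Lie}\,U$. As a vector field, such an element is a $k(\XX)$-linear
combination of the $e_\beta$, so $U$ fixes $\xi$. The description of the
eigenvectors follows, since $\omega_{k(\XX)}^{-N}$ has dimension one over
$k(\XX)$.

Let $v=\ord_D\in\VV\sqcup\FF$, with $D$ on a smooth $G$-model. Let $\Omega_v$ be
the stalk of $\Omega^1(\log D)$ at the generic point of $D$. We choose
$t_1,\dots,t_c\in K$ as follows. If $v$ is central, take any transcendence
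basis. If $v|_K=\ell\ord_E$ with $\ell>0$, take a uniformizer $t_1$ of $E$ and
units $t_2,\dots,t_c$ whose residues form a transcendence basis of $k(E)$.

The forms $dt_i/t_i$ are linearly independent in $\Omega_v\otimes k(D)$. Indeed,
those coming from units have residue zero and are independent in
$\Omega_{k(D)/k}$, while in the second case $dt_1/t_1$ has residue $\ell\neq0$.
So they are part of a basis of $\Omega_v$, and their annihilator $\mathcal T$ is
a direct summand of rank $d$ of the dual module. Since $D$ is $B$-stable, the
vector fields of ${\rm Lie}\,B$ lie in $\mathcal T$. Thus $\xi$ is $g$ times a
generator of $\bigwedge^d\mathcal T$, for some $g\in\mathcal O_v$. We put
$$m_v=1+v(g).$$

Let $\tau_0\in\omega_K^{-1}$ be dual to $\bigwedge dt_i/t_i$. Then
$a_{\tau_0}(v|_K)=0$ and $\ord_v(\xi\wedge\tau_0)=m_v$. Write $\tau=h\tau_0^N$
with $h\in K$. We get
$$\ord_v(\sigma)=Nm_v+v(fh)\quad\text{and}\quad\varphi_\sigma(v)=-v(fh)/N,$$
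which is \eqref{e-can}.

Finally, suppose that $D$ is $G$-stable. Then $e_{-\beta}s$ vanishes along $D$
to at least the same order as $s$, so $v(u_\beta)\geq0$. All the forms in
\eqref{e-pair} then lie in $\Omega_v$, and this forces $v(g)=0$.
\end{proof}

The divisor of a $B$-eigenvector is $B$-stable. So \eqref{e-can} shows that, for
every $G$-model $X$,
\begin{equation}\label{e-Q}
Q(\VV(X))=\{\varphi_\sigma\mid\sigma\text{ is a $B$-eigenvector in }
H^0(X,-NK_X)\text{ for some }N\geq1\}.
\end{equation}
Note that $\varphi_\sigma$ is unchanged when $\sigma$ is replaced by a power.

\section{Classification}\label{s-class}

\subsection{From a Fano variety to its quotient}
We first show that (F1) is necessary. As in \cite{ABHW18,Vez20}, we pass through
the Cox ring, which reduces the question to a torus action. That reductive
quotients of klt varieties are of klt type is known in general \cite{BGLM24},
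but we also have to control certain log discrepancies.

\begin{lemma}\label{l-torus}
Let a torus $\TT$ act on a factorial klt affine variety $V=\Spec A$ with
$A^\TT=k$. Put $K'=k(V)^\TT$. Then there is a log Fano pair $(Y,\Delta)$ with
$k(Y)=K'$ such that $A_{Y,\Delta}(\ord_D|_{K'})\leq1$ for every $\TT$-stable
prime divisor $D\subseteq V$.
\end{lemma}

\begin{proof}
We may assume that the action is faithful, and we apply Proposition \ref{p-can}
to it. Let $\theta$ be a homogeneous generator of the anticanonical module of
$V$, and let $-\mu$ be its weight. Every primitive lattice vector $\rho$ which
is nonnegative on the weight cone of $A$ defines a central valuation $v_\rho$
with a center on $V$. We have
$$\langle\mu,\rho\rangle=\varphi_\theta(v_\rho)=a_\theta(v_\rho)=A_V(v_\rho)>0.$$
So $\mu$ lies in the interior of the weight cone. Hence
$Y=\Proj\bigoplus_{N\geq0}A_{N\mu}$ is a normal projective variety with function
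field $K'$. It is the good quotient of the semistable locus $V^{ss}$.

Fix $N$ such that $A_{N\mu}$ has no common zero on $V^{ss}$ and embeds $Y$. For
$0\neq g\in A_{N\mu}$, let $H_g\subseteq Y$ be the corresponding hyperplane
section. The tensor $g\theta^N$ is invariant, so it equals $\xi^N\wedge\tau_g$
for some $\tau_g\in\omega_{K'}^{-N}$. By Proposition \ref{p-can}, every
invariant valuation $v$ with a center on $V$ satisfies
\begin{equation}\label{e-tau}
a_{\tau_g}(v|_{K'})=A_V(v)-v(g)/N.
\end{equation}

\emph{Claim. For each valuation $w=\ord_E$ of $K'$ there is an invariant
valuation $v$ with a center on $V^{ss}$ such that $v|_{K'}=\ell w$ for some
$\ell\geq1$. If $E$ is a divisor of $Y$, then $v$ can be taken to be a divisor
of $V^{ss}$.}

Choose $h\in A_{N\mu}$ not vanishing at the center of $w$. Choose a normal
affine model $\Spec C$ of $K'$, mapping to the chart $\{h\neq0\}$ of $Y$, on
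which $E$ is a prime divisor with an equation $t$. Let $A'$ be the normalization
of the ring generated by $A[h^{-1}]$ and $C$. This ring is graded, and its part
of degree zero is $C$. So $C/tC\to A'/tA'$ is injective, and some component of
the divisor of $t$ in $\Spec A'$ dominates $E$. This component gives $v$. If $E$
is a divisor of $Y$, we can take $\Spec C$ open in $Y$, and then $\Spec A'$ is
open in $V^{ss}$. The claim is proved.

For each prime divisor $E\subseteq Y$ choose $v$ and $\ell=\ell_E$ as in the
claim, with $v$ a divisor of $V^{ss}$. By \eqref{e-tau}, the coefficient of $E$
in $\Delta_{\tau_g}$ is $1-1/\ell_E+\ord_E(H_g)/N$. Thus
$$\Delta_{\tau_g}=\Delta+\tfrac1NH_g,\qquad\text{where }
\Delta=\sum_E(1-1/\ell_E)E\geq0.$$
It follows that $-(K_Y+\Delta)$ is ample. It also follows that
$A_{Y,\Delta}(w)=a_{\tau_g}(w)$ whenever $H_g$ does not contain the center of
$w$. For such a $g$, and for $v$ as in the claim, \eqref{e-tau} gives
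$A_{Y,\Delta}(w)=A_V(v)/\ell>0$. So the pair is klt. Finally, let $D$ be any
noncentral $\TT$-stable prime divisor of $V$. For general $g$, \eqref{e-tau}
gives $A_{Y,\Delta}(\ord_D|_{K'})=1-\ord_D(g)/N\leq1$.
\end{proof}

\begin{proposition}\label{p-nec}
If $X$ is a Fano $G$-model, then $\VV(X)$ is a Fano set.
\end{proposition}

\begin{proof}
Condition (F2) holds because $X$ is complete. Let $D$ be a $G$-stable prime
divisor. For $N$ large and divisible, the $G$-module $H^0(X,-NK_X+D)$ is
strictly larger than $H^0(X,-NK_X)$. By complete reducibility, it has a
$B$-eigenvector $\sigma$ with a pole along $D$. Then $\varphi_\sigma$ lies in
$Q(\VV(X)\setminus\{D\})$ but not in $Q(\VV(X))$. This proves (F3).

For (F1), let $\Lambda$ be a finitely generated group of Weil divisors which
maps onto $\Cl(X)$, and put $R=\bigoplus_{D\in\Lambda}H^0(X,D)$. This algebra
does not change if we pass to a small $\QQ$-factorialization of $X$, which is of
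Fano type. So $R$ is finitely generated by (M3). It is factorial, and a section
whose divisor is prime is a prime element \cite[\S1.3.3]{ADHL15}.

The Cox ring of a variety of Fano type is log terminal
(\cite[Theorem 1.1]{GOST15}, see also \cite{Bro13}). The algebra $R$ is a finite
extension, \'etale in codimension one, of a Laurent polynomial ring over this
Cox ring. Hence $R$ is log terminal, and has rational singularities.

Linearizing a basis of $\Lambda$ over the smooth locus of $X$, we let $G$ act on
$R$. The algebra $A=R^U$ is factorial, since $U$ is connected and has no
nontrivial characters. It is finitely generated with rational singularities
\cite[Theorem D.5]{Tim11}. Therefore $\Spec A$ is Gorenstein and canonical.

The torus $\TT=T\times\Hom(\Lambda,k^\star)$ acts on $A$. Its eigenvectors are
the $B$-eigensections, so $A^\TT=k$. Each $B$-stable prime divisor
$D\subseteq X$ is the divisor of a $B$-eigensection $s_D$, which is a prime
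element of $A$. Every $h\in K^\star$ equals $\prod_Ds_D^{\ord_D(h)}$ up to a
unit of $A$. Hence the field of $\TT$-invariants of $\Spec A$ is $K$, and the
divisor $\{s_D=0\}$ restricts on $K$ to $\ord_D|_K$. Now (F1) follows from
Lemma \ref{l-torus}.
\end{proof}

\subsection{From a Fano set to a variety}

\begin{proposition}\label{p-constr}
Let $\EE\subseteq\VV$ differ by finitely many elements from the set of
$G$-stable divisors of a $G$-model, and assume {\rm(F1)} and {\rm(F2)}. Then
there is a Fano $G$-model $\bar X$ with $\VV(\bar X)\subseteq\EE$ and
$Q(\VV(\bar X))=Q(\EE)$.
\end{proposition}

\begin{proof}
By (V2) there is a smooth projective $G$-model $X_0$ with
$\EE\subseteq\VV(X_0)$. Let $H$ be an effective $B$-stable ample divisor on
$X_0$. Let $\DD$ be the finite set of components of $H$ and of the divisors
$\dv(\chi_i)$.

\emph{Step 1: anticanonical tensors.} Let $(Y,\Delta)$ be as in (F1). Add to
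$\Delta$ a small multiple of an effective Cartier divisor containing the centers
of the restrictions of the noncentral elements of $\DD$. Then add a general
ample $\QQ$-divisor so as to obtain a klt pair with $\QQ$-linearly trivial log
canonical divisor. Its boundary is $\Delta_\tau$ for some tensor $\tau$ of $K$.

Put $\varphi_0(v)=a_\tau(v|_K)$. Then $\varphi_0\leq1$ on $\EE^{+}$, and
$\varphi_0<1$ on $\EE^{+}\cap\DD$. Hence, for a small rational $\varepsilon>0$,
the functions
$$\varphi_0\quad\text{and}\quad
\varphi_i^{\pm}\colon v\mapsto\varphi_0(v)\pm\varepsilon\,v(\chi_i)
\qquad(1\leq i\leq r)$$
all lie in $Q(\EE)$. At each $v\in\VV$ one of them is positive. Indeed, if $v$
is not central, then $\varphi_0(v)>0$. If $v$ is central, then
$\varphi_0(v)=0$, and some $v(\chi_i)$ is nonzero by (V3).

Let $\sigma_0$ and $\sigma_i^\pm$ be corresponding $B$-eigenvectors, of a common
degree $N\geq2$. By \eqref{e-can}, their poles on $X_0$ are $G$-stable divisors
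which are not in $\EE$. So they generate a finite-dimensional $G$-module
$W\subseteq\omega_{k(\XX)}^{-N}$, whose elements have poles only along such
divisors.

\emph{Step 2: a boundary.} Let $\pi\colon X\to X_0$ be an equivariant log
resolution of the linear system $W$ and of the divisors in
$\VV(X_0)\setminus\EE$. Let $D_1,\dots,D_p$ be the elements of
$\VV(X)\setminus\EE$. They include the exceptional divisors of $\pi$.

For $\sigma\in W$ we have $\dv(\sigma)=F+M_\sigma$ on $X$. Here $M_\sigma$ moves
in a base point free system, and $F$ is a fixed $G$-stable divisor. The union of
the support of $F$ and the $D_j$ has simple normal crossings. By Step 1 and
\eqref{e-can}, all coefficients of $F/N$ are less than $1$.

Take $\sigma$ general. By Bertini's theorem, the support of $\Delta_\sigma$
together with the $D_j$ has simple normal crossings, and all coefficients of
$\Delta_\sigma$ are less than $1$. They are nonnegative outside the $D_j$. So we
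can choose rational numbers $b_j>0$ such that
$$\Gamma_1=\Delta_\sigma+\sum b_jD_j$$
is effective and $(X,\Gamma_1)$ is klt.

For $b\gg0$ the divisor $\Gamma_0=\Delta_{\sigma_0}+b\sum D_j$ is effective. Its
support contains that of $\pi^*H$, because $\varphi_0<1$ on $\EE^{+}\cap\DD$.
Hence $\Gamma_0$ is big. For a small rational $\delta>0$, the divisor
$\Gamma=(1-\delta)\Gamma_1+\delta\Gamma_0$ is big, the pair $(X,\Gamma)$ is klt,
and
$$K_X+\Gamma\sim_\QQ\Theta:=\sum c_jD_j\qquad\text{with all }c_j>0.$$

\emph{Step 3: contraction.} Whenever $\ell\Theta$ is integral,
$H^0(X,\ell\Theta)$ is a $G$-module of rational functions. By (F2) its
$B$-eigenvectors are constant, so it equals $k$. Let $X\dashrightarrow X'$ be
the minimal model given by (M1). The transform of $\Theta$ on $X'$ is effective
and semiample, and its multiples have only constant sections. So it is zero,
which means that all the $D_j$ are contracted.

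No other divisor is contracted, since at each step the contracted curves have
negative intersection with the transform of $\Theta$. Thus $X'$ is a $G$-model
with $\VV(X')=\EE$. By (M2) it is of Fano type. By (M3) and \eqref{e-Q}, its
anticanonical model $\bar X$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{p-nec} the map is well defined. The anticanonical ring of
$X$, as a subring of $\bigoplus_N\omega_{k(\XX)}^{-N}$, depends only on the set
of prime divisors of $X$, hence only on $\VV(X)$. A Fano variety is the $\Proj$
of this ring, so the map is injective.

Let $\EE$ be a Fano set and let $\bar X$ be as in Proposition \ref{p-constr}. If
some $v\in\EE$ were not in $\VV(\bar X)$, we would have
$$Q(\EE)\subseteq Q(\EE\setminus\{v\})\subseteq Q(\VV(\bar X))=Q(\EE),$$
contrary to (F3). So the map is surjective.

Now let $X$ correspond to $\EE$, and let $v\in\VV$ have center $Z$. For a
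$B$-eigenvector $\sigma\in H^0(X,-NK_X)$, with $NK_X$ Cartier, we have
$\varphi_\sigma(v)=a_\sigma(v)\leq A_X(v)$. Equality holds if and only if
$\sigma$ does not vanish on $Z$. If $-NK_X$ is very ample, the sections
vanishing on $Z$ form a proper $G$-submodule, so some $B$-eigenvector $\sigma$
does not vanish on $Z$. Together with \eqref{e-Q}, this gives the formula for
$A_X(v)$.

If $u\in\EE^{+}$ contains $Z$, then no such $\sigma$ vanishes along $u$, so
$\varphi_\sigma(u)=m_u$ by \eqref{e-can}. Suppose that $u$ does not contain $Z$.
For suitable $N$, choose $\sigma$ as above and a section $\sigma'$ of $-NK_X$
which vanishes along $u$ but not on $Z$. Apply (V3) to $f=\sigma'/\sigma$. Then
$\tilde f\sigma$ is a regular $B$-eigensection which vanishes along $u$ but not
on $Z$. It gives a maximizer $\varphi$ with $\varphi(u)<m_u$.

Finally, being canonical or terminal can be tested on the exceptional divisors
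of an equivariant resolution, and these lie in $\VV\setminus\EE$.
\end{proof}

\begin{example}\label{ex-one}
\emph{Complexity one.} For $c=1$, condition (F1) forces $Y=\PP^1$. For
$y\in\PP^1$, let $r_y$ be the largest integer $\ell$ such that
$v|_K=\ell\ord_y$ for some $v\in\EE^{+}$, and put $r_y=1$ if no element of
$\EE^{+}$ lies over $y$. Then (F1) is the Platonic inequality
\begin{equation}\label{e-plat}
\sum_{y\in\PP^1}(1-1/r_y)<2.
\end{equation}
An element of $\Af$ is given by $\mu\in M_\QQ$ and rational numbers $a_y$,
almost all equal to $1$, with $\sum(1-a_y)=2$. If $v|_K=\ell\ord_y$, and if
$\rho\in\Hom(M,\ZZ)$ has coordinates $v(\chi_i)$, then
$\varphi(v)=\ell a_y-\langle\mu,\rho\rangle$. For all but finitely many $y$, the
only condition on $a_y$ is $a_y\leq1$. So (F2) and (F3) are polyhedral
conditions.
\end{example}

\begin{example}
\emph{Compactifications of ${\rm SL}_2$.} Let ${\rm SL}_2$ act on itself by left
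multiplication. This orbit is not spherical. The $B$-eigenfunctions are the
homogeneous rational functions of the bottom row $(x_{21},x_{22})$, and the
colors are the divisors of linear forms in this row.

Up to right translation, an element $v\in\VV$ is given by coprime integers
$p\leq q$: it takes the value $-p$ on $x_{21}$ and $-q$ on the linear forms not
proportional to $x_{21}$. The set $\{v\}$ always satisfies \eqref{e-plat}, and
it satisfies (F2) if and only if $p>0$. So the Fano compactifications with a
single boundary divisor are the hypersurfaces
$$\{x_{11}x_{22}-x_{12}x_{21}=z^{p+q}\}\subseteq\PP(p,p,q,q,1),
\qquad0<p\leq q,\quad\gcd(p,q)=1,$$
where the two columns have weights $p$ and $q$.
\end{example}

\section{Equivariant birational type}\label{s-bir}

\subsection{Existence of a Fano model}

\begin{proposition}\label{p-bir}
The $G$-variety $\XX$ has a Fano $G$-model if and only if there is a log Fano
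pair $(Y,\Delta)$ with $k(Y)=K$ and $A_{Y,\Delta}(v|_K)\leq1$ for all $v\in\FF$.
\end{proposition}

\begin{proof}
The condition is necessary by Proposition \ref{p-nec}. Conversely, let $X$ be
any $G$-model. Remove from $\VV(X)$ the elements $v$ with
$A_{Y,\Delta}(v|_K)>1$. By (V5) there are only finitely many.

By (V5) again, only finitely many prime divisors $E\subseteq Y$ are such that
$\ord_E$ is not the restriction of a remaining element or of a color. For each
such $E$, add an element of $\VV$ which restricts to $\ord_E$. Finally, add
finitely many central elements generating the cone $\mathcal Z$. The resulting
set $\EE$ satisfies (F1).

Let $f$ be a $B$-eigenfunction of weight $\mu$ which is nonnegative on
$\EE^{+}$. Since $f$ has no pole along a color, it is regular on a $G$-stable
open subset, and so $\mu$ is dominant. Since $\mu$ is nonnegative on
$\mathcal Z$, (V4) shows that $-\mu$ lies in the cone of positive roots. Hence
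$\mu=0$ and $f\in K$. Then $f$ has no pole on $Y$, so it is constant. Thus (F2)
holds, and Proposition \ref{p-constr} applies.
\end{proof}

\subsection{Colors in complexity one}
In this subsection $K=k(\PP^1)$, and we work on a smooth $G$-model $X$.

\begin{theorem}\label{t-plat}
The multiplicities $r_y$ defined by the set of colors $\FF$ satisfy the Platonic
inequality \eqref{e-plat}.
\end{theorem}

For a simple root $\alpha$, let $P_\alpha\supseteq B$ be the corresponding
minimal parabolic subgroup. Call $\alpha$ \emph{active} if $P_\alpha$ does not
fix $K$ pointwise. In this case $k(X)^{P_\alpha}$ is a proper subfield of $K$
which is algebraically closed in $K$, so it equals $k$. Hence $P_\alpha$ has an
open orbit $O_\alpha=P_\alpha x$.

Let $\Gamma_\alpha\subseteq{\rm PGL}_2$ be the image of the stabilizer of $x$ in
the automorphism group of the curve $C_\alpha=B\backslash P_\alpha\simeq\PP^1$.
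Then $K=k(C_\alpha)^{\Gamma_\alpha}$, so $\Gamma_\alpha$ is finite. Let
$d_\alpha$ be its order, and let $r_{\alpha,y}$ be the ramification index over
$y$ of the quotient map $C_\alpha\to\PP^1$.

The orbit map $P_\alpha\to O_\alpha$ is smooth. So the fiber of
$O_\alpha\to\PP^1$ over $y$ is a single $B$-orbit with multiplicity
$r_{\alpha,y}$. Let $D_{\alpha,y}$ be its closure. A $B$-stable prime divisor
which is not $P_\alpha$-stable meets $O_\alpha$, and is therefore one of the
$D_{\alpha,y}$.

Let $D$ be a noncentral color. Some $P_\alpha$ does not preserve $D$. This
$\alpha$ is active, because $D$ is a component of the divisor of an element of
$K$. We conclude that
\begin{equation}\label{e-max}
r_y=\max_{\alpha\text{ active}}r_{\alpha,y},
\end{equation}
with $r_y=1$ if there is no active root.

For distinct active roots $\alpha$ and $\beta$, put
$$n_{\alpha\beta}=\sum_{y\,:\,r_{\alpha,y}\neq r_{\beta,y}}
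\frac{d_\beta}{r_{\beta,y}}.$$
This is the number of points of $C_\beta$ lying over the points where the two
ramification indices differ.

\begin{lemma}\label{l-cartan}
We have $n_{\alpha\beta}\leq2-\langle\alpha,\beta^\vee\rangle$.
\end{lemma}

\begin{proof}
Write $K=k(t)$. The function $e_{-\beta}t$ is nonzero because $\beta$ is active.
For every simple root $\gamma$ we have
$e_\gamma e_{-\beta}t=[e_\gamma,e_{-\beta}]t=0$. So $e_{-\beta}t$ is a
$B$-eigenfunction of weight $-\beta$. Thus $\beta\in M$, and $\beta$ is
orthogonal to the roots of $L$. Since $\kappa$ is the sum of the positive roots
of $G$ minus the sum of those of $L$, we get
$\langle\kappa,\beta^\vee\rangle=2$.

Consider
$$\sigma_\alpha=\xi\wedge e_{-\alpha}=(e_{-\alpha}t)\,\xi\wedge\partial_t.$$
This is a nonzero regular $B$-eigensection of $-K_X$ of weight $\kappa-\alpha$.
Its pull-back under the orbit map $P_\beta\to O_\beta$ is a nonzero section of a
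line bundle on $C_\beta$ of degree
$\langle\kappa-\alpha,\beta^\vee\rangle=2-\langle\alpha,\beta^\vee\rangle$.

Suppose that $r_{\alpha,y}\neq r_{\beta,y}$. Then
$D_{\beta,y}\neq D_{\alpha,y}$, so $D_{\beta,y}$ is $P_\alpha$-stable. The $n$
vector fields whose product is $\sigma_\alpha$ are all tangent to this divisor,
and therefore $\sigma_\alpha$ vanishes along it. Hence our section vanishes at
every point of $C_\beta$ over $y$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-plat}]
The Cartan matrix is of finite type. So Lemma \ref{l-cartan} gives
\begin{itemize}
\item[(a)] $n_{\alpha\beta}\leq5$;
\item[(b)] $\min(n_{\alpha\beta},n_{\beta\alpha})\leq3$;
\item[(c)] $n_{\alpha\beta}\leq2$ if $\alpha$ and $\beta$ are orthogonal.
\end{itemize}
We recall the ramification of the finite subgroups of ${\rm PGL}_2$. A cyclic
group of order $d>1$ has two branch points, both of index $d$. A noncyclic group
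has three branch points, whose indices satisfy \eqref{e-plat}. In the noncyclic
case every fiber has at least two points, and an unramified fiber has at least
four.

\emph{Case 1: some $\Gamma_\beta$ is noncyclic.} Let $J$ be its set of branch
points. Suppose that an active root $\alpha$ has a branch point outside $J$.
Then some point of $J$ is not a branch point for $\alpha$, and
$n_{\alpha\beta}\geq4+2$, contrary to (a). So all branch points lie in $J$, and
each active root gives a triple $(r_{\alpha,y})_{y\in J}$.

By (b), the triples of two noncyclic groups differ in at most one place. If
triples differ pairwise in at most one place, then this place is the same for
all pairs. We may therefore choose $\beta$ so that its triple dominates those of
all the noncyclic groups.

Suppose that $\Gamma_\alpha$ is cyclic and that $r_{\alpha,y}>r_{\beta,y}$ for
some $y\in J$. Then $d_\alpha\geq3$. The two triples differ at $y$ and at the
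point of $J$ which is not a branch point for $\alpha$. Thus
$n_{\alpha\beta}\geq4$ and $n_{\beta\alpha}\geq1+d_\alpha\geq4$, contrary to
(b). By \eqref{e-max} we get $r_y=r_{\beta,y}$ for all $y$, and \eqref{e-plat}
holds.

\emph{Case 2: all $\Gamma_\alpha$ are cyclic.} We discard the trivial groups. If
the others all have the same pair of branch points, then \eqref{e-plat} is
clear. Otherwise, let $\alpha$ and $\beta$ be any two roots with different
pairs. Then
$$n_{\alpha\beta}\geq d_\beta+1\geq3\quad\text{and}\quad
n_{\beta\alpha}\geq d_\alpha+1\geq3.$$
By (c) these roots are adjacent. A Dynkin diagram contains no triangle, so
exactly two pairs occur.

These two pairs meet, since otherwise $n_{\alpha\beta}\geq2d_\beta+2\geq6$. If
$d_\alpha\neq d_\beta$, then the common point also contributes to
$n_{\alpha\beta}$ and $n_{\beta\alpha}$, contrary to (b). So $d_\alpha=d_\beta$,
and (b) gives $d_\alpha=d_\beta=2$. Hence the multiplicities $r_y>1$ form the
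triple $(2,2,2)$, which satisfies \eqref{e-plat}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is Proposition \ref{p-bir}.

(i) If the orbits are spherical, then $K=k(\XX)^G$. The divisor of an element of
$K$ is then $G$-stable, so all colors are central and impose no condition on
$(Y,\Delta)$.

(ii) By the local structure theorem, $\XX$ is birational to $Y\times\PP^{n-c}$,
where $k(Y)=K$. For $c=0$ the condition of Proposition \ref{p-bir} is empty. For
$c=1$, the variety $\XX$ is rational if and only if $K=k(\PP^1)$, by L\"uroth's
theorem. This is necessary for the existence of a Fano model by
Example \ref{ex-one}. It is sufficient by Theorem \ref{t-plat} and
Proposition \ref{p-bir}, applied with $\Delta=\sum(1-1/r_y)\,y$. A homogeneous
space is unirational, so $K=k(\PP^1)$ if it has complexity one.

(iii) We use Nagata's construction \cite{Nag60}; compare \cite{Kno93a}. Let
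$G={\rm SL}_2^{9}$. The Borel subgroup opposite to $B$ acts on the open cell
$k^9$ of $B\backslash G=(\PP^1)^9$ by translations and coordinatewise scalings.
Let $W\subseteq k^9$ be a general subspace of codimension $3$. Let $H$ be
generated by the translations in $W$ and the diagonal one-dimensional torus.

For $\XX=G/H$ we have $K=k((\PP^1)^9)^H=k(\PP^2)$, where $\PP^2=\PP(k^9/W)$.
The colors correspond to the $H$-stable prime divisors of $(\PP^1)^9$. Let $S$
be the blow-up of $\PP^2$ at the images of the nine coordinate axes, which are
nine general points. The divisor $x_i=\infty$ restricts to the $i$-th
exceptional curve. The other curves of $S$ are the restrictions of their
preimages in $k^9\setminus W$. So every prime divisor of $S$ is the restriction
of a color.

Suppose that $(Y,\Delta)$ is as in Proposition \ref{p-bir}. A nonzero section of
$-N(K_Y+\Delta)$ is a tensor $\tau$ with $a_\tau\leq A_{Y,\Delta}$. Hence
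$a_\tau\leq1$ on all prime divisors of $S$, so $\tau\in H^0(S,-NK_S)$. Thus
$-K_S$ is big. This is absurd, since $-K_S$ is nef and $K_S^2=0$.
\end{proof}

\section{Smoothness}\label{s-smooth}
The following lemma is a known consequence of adjunction. We include the proof
for completeness.

\begin{lemma}\label{l-lct}
Let $X$ be a normal variety with $K_X$ $\QQ$-Cartier. Let $Z\subseteq X$ be an
irreducible closed subvariety of codimension $e\geq1$, with ideal sheaf $I$.
Then $X$ is smooth at the generic point of $Z$ if and only if the pair
$(X,I^{e-1})$ is klt at that point.
\end{lemma}

\begin{proof}
If $X$ is smooth there, the log canonical threshold of $I$ is $e$. We prove the
converse by induction on $e$. The case $e=1$ follows from normality.

Let $e\geq2$. Shrink $X$ so that it is affine and the pair is klt. Let $H$ be
the divisor of a general linear combination of generators of $I$. Take a log
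resolution on which $I$ becomes $\mathcal O(-F)$. The pull-back of $H$ is
$F+H'$, where $H'$ is smooth and transversal to the exceptional locus. So the
pairs $(X,H+I^{e-2})$ and $(X,I^{e-1})$ have the same discrepancies on this
resolution, and the first one is plt.

By \cite[Proposition 5.51]{KM98}, $H$ is normal. Adjunction on $H'$ shows that
$(H,(I|_H)^{e-2})$ is klt. By induction, $H$ is smooth at the generic point of
$Z$. Since $H$ is a Cartier divisor, so is $X$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $I$ be the ideal sheaf of $Z$. We first check that $v(Z)=v(I)$ for all
$v\in\VV_Z$. The eigenfunctions in the definition of $v(Z)$ are exactly those in
the maximal ideal of $\mathcal O_{X,Z}$. So $v(Z)\geq v(I)$.

Choose a $B$-stable affine open subset $X_0$ meeting $Z$, and a function
$f\in I(X_0)$ with $v(f)=v(I)$. Choose $u\in\VV$ with center $Z$, for instance
on the normalized blow-up of $Z$. The eigenfunction $\tilde f$ given by (V3) is
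regular on $X_0$. It vanishes on $Z$, because $u(\tilde f)\geq u(f)>0$. Hence
$v(Z)\leq v(\tilde f)=v(I)$.

Next, by \eqref{e-can}, a function $\varphi=\varphi_\sigma$ satisfies
$\varphi(u)=m_u$ for all $u\in\DD_Z$ if and only if the support of
$\dv(\sigma)$ does not contain $Z$. In that case $K_X$ is $\QQ$-Cartier on a
$G$-stable open subset meeting $Z$, and
$$A_X(v)=a_\sigma(v)=\varphi(v)\qquad\text{for all }v\in\VV_Z.$$
The klt property of $(X,I^{\codim Z-1})$ at the generic point of $Z$ can be
tested on an equivariant log resolution. It is therefore equivalent to the
inequalities in the theorem. By Lemma \ref{l-lct}, these inequalities hold if
and only if $X$ is smooth at the generic point of $Z$.

It remains to find such a $\sigma$ when $X$ is smooth at that point. By
Sumihiro's theorem, there is a smooth quasi-projective $G$-stable open subset
meeting $Z$. On it, write $-K_X$ as the difference of two globally generated
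$G$-linearized line bundles. By complete reducibility, each of them has a
$B$-eigensection which does not vanish on $Z$. The quotient of these two
sections is the required $\sigma$.
\end{proof}

\end{document}
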